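# Membranes with mass concentrated near the boundary: uniform asymptotics of the whole spectrum, and the effect of corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the mass of a free membrane concentrates in a boundary layer of width $\varepsilon$, its eigenvalues tend to the Steklov eigenvalues. The first correction is known for each fixed eigenvalue of a $C^{1,1}$ domain. For such domains, in every dimension, we prove one asymptotic formula for all eigenvalues simultaneously. Its relative error is $O(\varepsilon\min\{1,\varepsilon\sigma_j\})$, where $\sigma_j$ is the $j$-th Steklov eigenvalue. We also obtain the first correction on every convex domain and every polygon. There the mean curvature is replaced by a measure, which gives weight $2\cot(\theta/2)$ to a convex corner of angle $\theta$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Put $\Sigma=\partial\Omega$, $\delta=\operatorname{dist}(\cdot,\Sigma)$ and $\omega_\varepsilon=\{x\in\Omega:\delta(x)<\varepsilon\}$. Fix $b_0>0$. For $0\le b\le b_0$ consider

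$$-\Delta u=\lambda\,(\varepsilon^{-1}\mathbf 1_{\omega_\varepsilon}+b\varepsilon)\,u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\Sigma .$$

Its eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, with $\lambda_j=\lambda_j(\varepsilon,b)$, are the min–max values of $E/M$ on $H^1(\Omega)$, where

$$E(u)=\int_\Omega|\nabla u|^2,\qquad M(u)=\frac1\varepsilon\int_{\omega_\varepsilon}u^2+b\varepsilon\int_\Omega u^2 .$$

Let $0=\sigma_0<\sigma_1\le\cdots$ be the eigenvalues of the Steklov problem $\Delta u=0$, $\partial_\nu u=\sigma u$.

Dalla Riva and Provenzano [DP] use the density of total mass $\mathfrak m$ that is constant in $\omega_\varepsilon$ and equals $\varepsilon$ elsewhere. Their eigenvalues are exactly

$$r_\varepsilon^{-1}\lambda_j(\varepsilon,r_\varepsilon^{-1}),\qquad r_\varepsilon=\frac{\varepsilon(\mathfrak m-\varepsilon|\Omega|)}{|\omega_\varepsilon|}\longrightarrow\frac{\mathfrak m}{|\Sigma|}.$$

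All our estimates are uniform in $b$, so they cover that problem.

### Known results

For the convergence $\lambda_j\to\sigma_j$ on smooth domains, see [AJR, DP]. The following expansions are known.

- Lamberti and Provenzano [LP] computed the first correction on balls and showed that it is positive.
- Dalla Riva and Provenzano [DP] obtained a two-term expansion with remainder $O(\varepsilon^2)$ for simple eigenvalues of planar $C^3$ domains.
- The most general result I know is due to Bisterzo, Ognibene, Roychowdhury and Siclari [BORS]. It covers $C^{1,1}$ domains in any dimension and any multiplicity, with $b=0$ and remainder $o(\varepsilon)$.

These expansions have the following form. If $\sigma=\sigma_{j_0}=\dots=\sigma_{j_0+m-1}$ has multiplicity $m$, then

$$\lambda_{j_0+i-1}=\sigma+\varepsilon\gamma_i+o(\varepsilon),\qquad i=1,\dots,m. \tag{1}$$

Here $\gamma_1\le\dots\le\gamma_m$ are the eigenvalues, on the Steklov eigenspace with the $L^2(\Sigma)$ inner product, of

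$$\Theta(u,v)=\frac{2\sigma^2}{3}\int_\Sigma uv+\frac\sigma2\int_\Sigma uv\,d\mathcal H-b\sigma\int_\Omega uv . \tag{2}$$

In this formula $d\mathcal H=H\,dS$, where $H=\operatorname{div}_\Sigma\nu$ is the sum of the principal curvatures.

All these results fix the index $j$ and require bounded curvature. We remove each of these restrictions in turn. We treat eigenvalues only.

### The whole spectrum

For $x\ge0$ and $n=0,1,\dots$, let $q_n(x)\in[n\pi,n\pi+\pi/2)$ solve $q\tan q=x$, and put

$$F_n(x)=x^2+q_n(x)^2 .$$

Let $\Omega$ be of class $C^{1,1}$, and let $Pf$ be the harmonic extension of a function $f$ on $\Sigma$. Let $0=\tau_0<\tau_1\le\cdots$ be the min–max values of $a/B$ on $H^{1/2}(\Sigma)$, where

$$a(f)=E(Pf),\qquad B(f)=\int_\Sigma\Big(1-\frac{\varepsilon H}2\Big)f^2+b\varepsilon\int_\Omega(Pf)^2 .$$

This is a regular perturbation of the Steklov problem, and $\tau_k=(1+O(\varepsilon))\sigma_k$ uniformly in $k$.

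**Theorem A.** *Let $\Omega$ be of class $C^{1,1}$. Let $\ell_0\le\ell_1\le\cdots$ be the numbers*

$$\varepsilon^{-1}F_n(\varepsilon\tau_k),\qquad n,k\ge0,$$

*listed with multiplicity. There are $C,\varepsilon_0>0$, depending only on $\Omega$ and $b_0$, such that*

$$\Big|\frac{\lambda_j}{\ell_j}-1\Big|\le C\varepsilon\min\{1,\varepsilon\sigma_j\}\qquad\text{for all } j\ge1,\ 0<\varepsilon<\varepsilon_0 .$$

The error $\varepsilon^2\sigma_j$ is attained. On the unit disc with $b=0$, every $j\ge1$ satisfies

$$\lambda_j/\ell_j=1-\tfrac16\varepsilon^2\sigma_j+O_j(\varepsilon^3). \tag{3}$$

**Corollary B.** *For $C^{1,1}$ domains and small $\varepsilon$, the following hold with constants independent of $j\ge1$.*

1. *Define $\ell_j^*$ like $\ell_j$, with $\sigma_k$ in place of $\tau_k$. Then $\lambda_j=(1+O(\varepsilon))\ell_j^*$.*
2. *If $\varepsilon\sigma_j\le1$, then $\lambda_j=\tau_j+\frac23\varepsilon\tau_j^2+O(\varepsilon^2\sigma_j^3)$. In particular, for each fixed $\sigma$ of any multiplicity, (1) holds with remainder $O_\sigma(\varepsilon^2)$.*
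3. *For some $c>0$,*
$$1+c\min\{1,\varepsilon\sigma_j\}-C\varepsilon\le\lambda_j/\sigma_j\le1+C\varepsilon\sigma_j .$$

By part 1, the Steklov spectrum determines the whole spectrum of the membrane up to relative error $O(\varepsilon)$. Part 2 improves the remainder of [BORS] under the same hypotheses.

Part 3 gives the exact range of the Steklov approximation: as $\varepsilon\to0$ with $j=j(\varepsilon)$, we have $\lambda_j/\sigma_j\to1$ if and only if $j=o(\varepsilon^{1-d})$. It also shows that $\lambda_j>\sigma_j$ for all large $j$ and all small $\varepsilon$, with independent thresholds. The same holds in the normalization of [DP], since $r_\varepsilon=\mathfrak m/|\Sigma|+O(\varepsilon)$. So the minimality of Steklov eigenvalues found in [LP] for balls holds on every $C^{1,1}$ domain, with at most finitely many exceptional indices.

### Nonsmooth domains

The function $\delta$ is locally semiconcave in $\Omega$, so $\Delta\delta$ is a locally finite signed measure there. Put

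$$\mathcal H_\varepsilon=-\frac2\varepsilon\Big(1-\frac\delta\varepsilon\Big)_+\Delta\delta .$$

We say that $\Omega$ has the *inner mean curvature measure* $\mathcal H$ if the $\mathcal H_\varepsilon$ have uniformly bounded total variation for small $\varepsilon$, and $\int g\,d\mathcal H_\varepsilon\to\int g\,d\mathcal H$ for every $g\in C(\overline\Omega)$. For $C^{1,1}$ domains this gives $d\mathcal H=H\,dS$.

**Theorem C.**

1. *If a Lipschitz domain has an inner mean curvature measure $\mathcal H$, then (1)–(2) hold for every Steklov eigenvalue, uniformly in $b\in[0,b_0]$.*
2. *Every bounded convex domain in $\mathbb R^d$ has such a measure, and $\mathcal H\ge0$.*
3. *Every Lipschitz polygon has such a measure. It is carried by the vertices. A vertex of interior angle $\theta$ has mass $2\cot(\theta/2)$ if $\theta<\pi$, and $\pi-\theta$ if $\theta>\pi$.*

At a convex corner, $2\cot(\theta/2)$ is strictly larger than the total curvature $\pi-\theta$ of a rounded corner. So rounding the corners in the smooth formula would give the wrong weight.

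**Conventions.** The constants $c,C>0$ depend only on $\Omega$ and $b_0$ (and on $\sigma$ in Section 6), and $\varepsilon$ is small. We write $\|\cdot\|$ and $\|\cdot\|_\Omega$ for the norms of $L^2(\Sigma)$ and $L^2(\Omega)$. A quadratic form and its bilinear form have the same name. If two quadratic forms satisfy $|Q|\le N$, then $|Q(u,v)|\le N(u)^{1/2}N(v)^{1/2}$.

## 2. Preliminaries

In Sections 2–5, $\Omega$ is of class $C^{1,1}$.

Each $F_n$ is increasing, and $F_n(0)=n^2\pi^2$. Since $F_n(x)/x^2=1/\sin^2q_n(x)$ is decreasing,

$$F_n(\theta x)\le\theta^2F_n(x)\qquad(\theta\ge1). \tag{4}$$

Also $q_0(x)^2\le x$ and $F_0(x)/x=2q_0/\sin 2q_0$. Hence

$$x\,(1+c\min\{1,x\})\le F_0(x)\le x+x^2,\qquad F_0(x)=x+\tfrac23x^2+O(x^3). \tag{5}$$

Let $\mathcal D$ be the Dirichlet-to-Neumann operator, that is, the operator of the form $a$ in $L^2(\Sigma)$. Its domain is $H^1(\Sigma)$ [McL, Ch. 4]. We use the inequality

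$$\big|\,\|\nabla_\Sigma f\|^2-\|\mathcal Df\|^2\big|\le C\,a(f),\qquad f\in H^1(\Sigma). \tag{6}$$

It goes back to Hörmander and to Provenzano–Stubbe, and is proved for $C^{1,1}$ domains in [GKLP, §1.3 and §3.1].

We also need

$$\|Pf\|_\Omega\le C\|(1+\mathcal D)^{-1/2}f\| . \tag{7}$$

To prove it, solve $-\Delta w=Pf$ with $w\in H_0^1(\Omega)$. By $H^2$ regularity, $\|\partial_\nu w\|_{H^{1/2}}\le C\|Pf\|_\Omega$. Now use $\|Pf\|_\Omega^2=-\int_\Sigma f\,\partial_\nu w$ and the equivalence of $\|(1+\mathcal D)^{1/2}\cdot\|$ with the $H^{1/2}$ norm.

In particular, $B(f,g)=\langle Sf,g\rangle_{L^2(\Sigma)}$ with $\|S-I\|\le C\varepsilon$. The operator $S^{-1}\mathcal D$ is self-adjoint for $B$. Let $(e_k)$ be a $B$-orthonormal basis of its eigenfunctions, with eigenvalues $\tau_k$. For $f=\sum f_ke_k$,

$$B(f)=\sum f_k^2,\qquad a(f)=\sum\tau_kf_k^2,\qquad \|\mathcal Df\|^2=(1+O(\varepsilon))\sum\tau_k^2f_k^2 . \tag{8}$$

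**Lemma 1.** *There is $c_\Omega>0$ such that $\#\{k:\sigma_k<s\}=c_\Omega s^{d-1}+O(s^{d-2})$ for $s\ge1$.*

*Proof.* This is proved in [GKLP] when $d=2$ or $\Sigma\in C^{2,\alpha}$. For the remaining case we combine three known results.

- For $C^{1,1}$ domains, $|\sigma_k-\sqrt{\beta_k}|\le C$, where the $\beta_k$ are the Laplace eigenvalues of $\Sigma$ [GKLP].
- Weyl's law with the sharp remainder holds for the Laplacian of a $C^{1,\alpha}$ metric on a closed manifold ([Iv, Theorem 3.1]; see also [GKLP, §3.4]).
- Consider a sequence of closed manifolds of fixed dimension, with bounded sectional curvature and diameter, and with volume bounded below. It has a subsequence converging in the Lipschitz distance to a smooth manifold with a $C^{1,\alpha}$ metric [GW, Pe].

The signed distance to $\Sigma$ is $C^{1,1}$ near $\Sigma$. The zero sets of its mollifications are smooth hypersurfaces that converge to $\Sigma$ in $C^1$ and have uniformly bounded second fundamental forms. By the Gauss equation, the third result applies to each component. Laplace eigenvalues are continuous under Lipschitz convergence, by min–max. Thus $\Sigma$ is isospectral to a manifold with a $C^{1,\alpha}$ metric, and the first two results give the lemma. ∎

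## 3. A model with separated variables

The idea is to replace the tangential Laplacian in the layer by the square of $S^{-1}\mathcal D$. The layer and the interior are then diagonal in the same basis.

For some $t_0>0$, the map $(y,t)\mapsto y-t\nu(y)$ is bi-Lipschitz from $\Sigma\times(0,t_0)$ onto $\omega_{t_0}$. In these coordinates $\delta=t$, and

$$dx=(1-tH+O(t^2))\,dS\,dt,\qquad|\nabla u|^2=|\partial_tu|^2+(1+O(t))|\nabla_\Sigma u|^2 . \tag{9}$$

The map $\Phi(x)=x+\varepsilon(1-\delta/t_0)_+\nabla\delta$ is bi-Lipschitz from $\Omega$ onto $\Omega_\varepsilon=\{x\in\Omega:\delta>\varepsilon\}$, and its differential is $I+O(\varepsilon)$.

For $u\in H^1(\Omega)$ and $0\le t\le\varepsilon$, write $u(t)=\sum u_k(t)e_k$ for the function $y\mapsto u(y-t\nu(y))$. Put $\hat u=u\circ\Phi\in H^1(\Omega)$. The trace of $\hat u$ is $u(\varepsilon)$. Define

$$A(u)=\sum_k\int_0^\varepsilon(u_k'^2+\tau_k^2u_k^2)\,dt,\qquad E_0(u)=A(u)+E(\hat u),\qquad M_0(u)=\frac1\varepsilon\int_0^\varepsilon B(u(t))\,dt .$$

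Let $V=\{u:\hat u\text{ is harmonic}\}$ and $W=H^1_0(\Omega_\varepsilon)$. The decomposition $H^1(\Omega)=V\oplus W$ is $E_0$-orthogonal, and $M_0$ vanishes on $W$. On $V$ we have $M_0(v)=\varepsilon^{-1}\sum_k\int_0^\varepsilon v_k^2$ and

$$E_0(v)=\sum_k\Big[\int_0^\varepsilon(v_k'^2+\tau_k^2v_k^2)+\tau_kv_k(\varepsilon)^2\Big]=a(v(0))+\sum_k\int_0^\varepsilon(v_k'+\tau_kv_k)^2 . \tag{10}$$

So the eigenvalue problem for $E_0/M_0$ is the direct sum over $k$ of the problems

$$-g''+\tau_k^2g=\varepsilon^{-1}\ell g,\qquad g'(0)=0,\qquad g'(\varepsilon)+\tau_kg(\varepsilon)=0 .$$

Its eigenfunctions, which we call *model eigenfunctions*, are the elements of $V$ given in the layer by $\cos(q_n(\varepsilon\tau_k)t/\varepsilon)\,e_k$. Its eigenvalues are exactly the numbers $\ell_j$.

We now estimate the errors $D=E-E_0$ and $K=M-M_0$. Put

$$G(u)=E(\hat u)+\frac1\varepsilon\int_0^\varepsilon a(u(t))\,dt,\qquad \tilde A=A+\varepsilon G .$$

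**Lemma 2.** *For $u,v\in H^1(\Omega)$,*

$$|D(u,v)|\le C\varepsilon\Big(\sqrt{\tilde A(u)\tilde A(v)}+\sqrt{G(u)G(v)}\Big)\le C\varepsilon\sqrt{E_0(u)E_0(v)} .$$

*Proof.* Write $D=D_1+D_2$, where

$$D_1(u)=\Big[\int_{\omega_\varepsilon}|\nabla u|^2-\int_0^\varepsilon\big(\|u'\|^2+\|\nabla_\Sigma u\|^2\big)\Big]+\Big[\int_0^\varepsilon\big(\|u'\|^2+\|\mathcal Du\|^2\big)-A(u)\Big],$$

$$D_2(u)=\int_0^\varepsilon\big(\|\nabla_\Sigma u\|^2-\|\mathcal Du\|^2\big)+\Big[\int_{\Omega_\varepsilon}|\nabla u|^2-E(\hat u)\Big].$$

By (6), (8), (9) and the estimate on $\Phi$, we have $|D_1|\le C\varepsilon\tilde A$ and $|D_2|\le C\varepsilon G$. This gives the first inequality.

For the second, we use

$$\frac\tau\varepsilon\int_0^\varepsilon g^2\le2\Big(\tau g(\varepsilon)^2+\int_0^\varepsilon(g'^2+\tau^2g^2)\Big),\qquad\tau\ge0 .$$

This is clear if $\varepsilon\tau\ge1$. If $\varepsilon\tau\le1$, it follows from $g(t)^2\le2g(\varepsilon)^2+2\varepsilon\int_0^\varepsilon g'^2$. Summing over $k$ and using $a(u(\varepsilon))\le E(\hat u)$ gives $G\le3E_0$. ∎

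For the mass, changing variables gives

$$M(u)=(1+O(\varepsilon))\big(M_0(u)+b\varepsilon\|\hat u\|_\Omega^2\big). \tag{11}$$

The inequality $g(\varepsilon)^2\le\varepsilon^{-1}\int_0^\varepsilon g^2+2\int_0^\varepsilon|gg'|$ gives

$$\|u(\varepsilon)\|^2\le C\Big(M_0(u)+\sqrt{\varepsilon M_0(u)A(u)}\Big). \tag{12}$$

Since $\|\hat u\|_\Omega^2\le C(\|u(\varepsilon)\|^2+E(\hat u))$, it follows that

$$|K|\le C\varepsilon N,\qquad\text{where }\ N(u):=M_0(u)+\|\hat u\|_\Omega^2\le C\big(M_0(u)+E_0(u)\big). \tag{13}$$

On low modes both errors are smaller.

**Lemma 3.** *Let $c\varepsilon\le z\le1$, and let $X$ be the span of the model eigenfunctions with eigenvalue at most $4z/\varepsilon$. For $v\in X$,*

$$|D(v)|\le C\varepsilon zE_0(v),\qquad|K(v)|\le C\varepsilon zM_0(v),\qquad N(v)\le CM_0(v).$$

*Proof.* Since $4z<\pi^2$, only the branch $n=0$ occurs. Thus

$$v(t)=\sum f_k\cos(p_kt/\varepsilon)\,e_k,\qquad p_k=q_0(\varepsilon\tau_k),\qquad p_k^2\le\varepsilon\tau_k\le4z .$$

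Put $f=v(0)$. Then $M_0(v)\ge\frac12B(f)$ because $p_k<\pi/2$, and $E_0(v)\ge a(f)$ by (10).

*Energy.* Define $h\in V$ by $h_k(t)=f_ke^{-\tau_kt}$, and put $g=v-h$. Then $|g_k|\le Cz|f_k|$ and $|g_k'|+|h_k'|\le C\tau_k|f_k|$. Hence

$$G(h)\le2a(f),\qquad G(g)\le Cz^2a(f),\qquad\tilde A(g)+\tilde A(h)\le Cz\,a(f).$$

Lemma 2 gives $|D(g)|+|D(g,h)|\le C\varepsilon z\,a(f)$.

It remains to bound $D(h)$. By (10), $E_0(h)=a(f)$ and $h$ is $E_0$-orthogonal to $H^1_0(\Omega)$. Likewise $E(Pf)=a(f)$ and $Pf$ is $E$-orthogonal to $H^1_0(\Omega)$. For $w=h-Pf\in H_0^1(\Omega)$, we therefore have

$$D(h)=E(w)=E(h,w)=D(h,w)\le C\varepsilon\sqrt{a(f)E(w)} .$$

So $0\le D(h)\le C\varepsilon^2a(f)\le C\varepsilon z\,a(f)$.

*Mass.* By (9),

$$K(v)=\frac1\varepsilon\int_0^\varepsilon\!\!\int_\Sigma\Big(\big(\tfrac\varepsilon2-t\big)H+O(\varepsilon^2)\Big)v(t)^2\,dS\,dt+b\varepsilon\Big(\|v\|_\Omega^2-\frac1\varepsilon\int_0^\varepsilon\|Pv(t)\|_\Omega^2\,dt\Big).$$

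We have $\|v(t)-f\|\le Cz\|f\|$. Replacing $v(t)$ by $f$ in the first term costs $O(\varepsilon z)\|f\|^2$. After this replacement, the part containing $H$ integrates to zero.

By (7) and $\hat v=Pv(\varepsilon)$, both quantities in the last parentheses equal $\|Pf\|_\Omega^2+O(z)\|f\|^2$. This proves the bound on $K$. Finally $\|\hat v\|_\Omega\le C\|f\|$, which gives the bound on $N$. ∎

## 4. Proof of Theorem A

Fix $j\ge1$, and put $\ell=\ell_j$ and $z=\varepsilon\ell$. By (5), $\ell\ge\min\{\tau_1,\pi^2/\varepsilon\}\ge c$. Also $z\le F_0(\varepsilon\tau_j)$, so $\min\{1,z\}\le C\min\{1,\varepsilon\sigma_j\}$. It therefore suffices to prove

$$|\lambda_j/\ell-1|\le C\varepsilon\min\{1,z\}.$$

We split at a constant $z_0\in(0,1]$ chosen below.

### Case 1: $z\le z_0$

Take $X$ as in Lemma 3. It contains the first $j+1$ model eigenfunctions. Using their span as a trial space gives $\lambda_j\le(1+C\varepsilon z)\ell$.

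For the lower bound, let $u\in H^1(\Omega)$ be $M_0$-orthogonal to the first $j$ model eigenfunctions. Write $u=v+r$, where $v\in X$ and $r$ is orthogonal to $X$ for both $M_0$ and $E_0$. Then

$$\ell M_0(v)\le E_0(v),\qquad \ell M_0(r)\le\tfrac14E_0(r),\qquad N(r)\le CE_0(r).$$

Lemmas 2 and 3, Young's inequality and $\varepsilon\le Cz$ give

$$E(u)\ge(1-C\varepsilon z)E_0(v)+\tfrac34E_0(r).$$

By (13) and Lemma 3,

$$\begin{aligned}\ell M(u)&\le(1+C\varepsilon z)\,\ell M_0(v)+\ell M_0(r)+Cz\sqrt{M_0(v)E_0(r)}+CzE_0(r)\\&\le(1+C\varepsilon z)E_0(v)+\big(\tfrac12+C_*z\big)E_0(r).\end{aligned}$$

In the last step we used Young's inequality and $z^2M_0(v)\le\varepsilon zE_0(v)$. The constant $C_*$ does not depend on $z_0$, so we may choose $z_0=\min\{1,1/(4C_*)\}$.

Then $\ell M(u)\le(1+C\varepsilon z)E(u)$ on a subspace of codimension $j$. Hence $\lambda_j\ge(1-C\varepsilon z)\ell$.

### Case 2: $z\ge z_0$

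By Lemma 2 and (11), $E\le(1+C\varepsilon)E_0$ and $M\ge(1-C\varepsilon)M_0$. So $\lambda_j\le(1+C\varepsilon)\ell$.

The lower bound needs more care, because the interior mass is no longer a small perturbation. We first show that it is small off a subspace of controlled dimension, and then that the resulting shift of the index is harmless. Put $\mathcal N(\zeta)=\#\{i:\varepsilon\ell_i<\zeta\}$.

**Step 1.** *There is $C_1$ such that, for all $\zeta\ge z_0/2$,*

$$i\ge\mathcal N(\zeta)+C_1\zeta^{d/2}\quad\Longrightarrow\quad\lambda_i\ge(1-C\varepsilon)\,\zeta/\varepsilon . \tag{14}$$

Write $u=v+w\in V\oplus W$ and impose the following conditions:

- $v$ is $M_0$-orthogonal to the model eigenfunctions with eigenvalue below $\zeta/\varepsilon$;
- $\hat w$ is $L^2(\Omega)$-orthogonal to the Dirichlet eigenfunctions of $\Omega$ with eigenvalue below $2b_0\zeta$;
- $v(\varepsilon)$ is $L^2(\Sigma)$-orthogonal to the eigenfunctions of $\mathcal D$ with eigenvalue below $\sqrt\zeta$.

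By the Dirichlet Weyl bound and Lemma 1, these are at most $\mathcal N(\zeta)+C_1\zeta^{d/2}$ linear conditions.

The first group gives $M_0(v)\le(\varepsilon/\zeta)E_0(v)$. The second gives $2b\zeta\|\hat w\|_\Omega^2\le E_0(w)$. The third, together with (7) and (12), gives

$$\zeta\|\hat v\|_\Omega^2\le C\sqrt\zeta\,\|v(\varepsilon)\|^2\le C\sqrt\zeta\Big(\frac\varepsilon\zeta+\frac\varepsilon{\sqrt\zeta}\Big)E_0(v)\le C\varepsilon E_0(v).$$

By (11) and Lemma 2,

$$\frac\zeta\varepsilon M(u)\le(1+C\varepsilon)\Big(\frac\zeta\varepsilon M_0(v)+2b\zeta\|\hat v\|_\Omega^2+2b\zeta\|\hat w\|_\Omega^2\Big)\le(1+C\varepsilon)E(u).$$

This proves (14).

**Step 2.** *There is $R$ such that, for all $\zeta\ge z_0/2$ and small $\varepsilon\le1/R$,*

$$\mathcal N((1+R\varepsilon)\zeta)\ge\mathcal N(\zeta)+C_1\zeta^{d/2}. \tag{15}$$

For each integer $0\le n\le\sqrt\zeta/(4\pi)$, put $x_n=F_n^{-1}(\zeta)$. Then $x_n\ge c\sqrt\zeta$. For $n=0$ this follows from $\zeta\le x_0+x_0^2$ and $\zeta\ge z_0/2$. For $n\ge1$ it follows from $q_n\le3n\pi/2\le\sqrt\zeta/2$.

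By (4), every $k$ with

$$x_n\le\varepsilon\tau_k<(1+R\varepsilon)^{1/2}x_n$$

satisfies $\zeta\le F_n(\varepsilon\tau_k)<(1+R\varepsilon)\zeta$. By Lemma 1 and $\tau_k=(1+O(\varepsilon))\sigma_k$,

$$\#\{k:\tau_k<s\}=c_\Omega s^{d-1}(1+O(\varepsilon))\qquad\text{for } s\ge c/\varepsilon .$$

So there are at least $(cR-C)\,\varepsilon\,(x_n/\varepsilon)^{d-1}$ such $k$, with $c,C$ independent of $R$. There are at least $\sqrt\zeta/(4\pi)$ values of $n$. For large $R$, the total is at least $cR\,\varepsilon^{2-d}\zeta^{d/2}$. Since $d\ge2$, this proves (15).

**Conclusion.** Take $\zeta=z/(1+R\varepsilon)$. By (15), $j\ge\mathcal N(z)\ge\mathcal N(\zeta)+C_1\zeta^{d/2}$. By (14), $\lambda_j\ge(1-C\varepsilon)\ell$. This proves Theorem A. ∎

## 5. Consequences and sharpness

**Proof of Corollary B.** Part 1 follows from Theorem A, (4) and $\tau_k=(1+O(\varepsilon))\sigma_k$.

For part 2, $\varepsilon\sigma_j\le1$ implies $F_0(\varepsilon\tau_j)\le6<\pi^2$. Hence $\ell_j=\varepsilon^{-1}F_0(\varepsilon\tau_j)$, and Theorem A and (5) give the expansion. Next, $B=\|\cdot\|^2+\varepsilon B_1$, where

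$$B_1(f)=-\tfrac12\int_\Sigma Hf^2+b\|Pf\|_\Omega^2$$

is bounded on $L^2(\Sigma)$, uniformly in $b$. By regular perturbation theory, the $\tau_j$ issuing from $\sigma$ equal $\sigma-\varepsilon\sigma\mu+O_\sigma(\varepsilon^2)$, where $\mu$ runs through the eigenvalues of $B_1$ on the eigenspace. This gives (1)–(2) with remainder $O_\sigma(\varepsilon^2)$.

For part 3, put $x=\varepsilon\sigma_j$ and $z=\varepsilon\ell_j^*$. By part 1, it suffices to show

$$x(1+c\min\{1,x\})\le z\le x+x^2 .$$

We always have $z\le F_0(x)$, with equality if $z<\pi^2$. By (5), only the lower bound for $z\ge\pi^2$ remains.

For $0\le n\le\sqrt z/\pi$, put $y_n=(z-n^2\pi^2)^{1/2}$. Comparison with an integral gives $\sum y_n\le\sqrt z+z/4\le0.57z$. By Lemma 1, for small $\varepsilon$,

$$j+1\le\sum_n\#\{k:\varepsilon\sigma_k\le y_n\}\le1.1\,c_\Omega\Big(\frac{0.57z}\varepsilon\Big)^{d-1}+C\sqrt z\le\#\{k:\varepsilon\sigma_k<0.8z\}.$$

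Hence $x<0.8z$, which finishes the proof. ∎

**Proof of (3).** On the unit disc with $b=0$, let $\sigma_j=k$ and $\beta=1-\varepsilon/2$. Then $\tau:=\tau_j=k/\beta$. For small $\varepsilon$, $\lambda_j$ is the lowest eigenvalue with angular frequency $k$.

Put $s=-\beta\log r$ and $\eta=(1-r^2)/(2\varepsilon\beta)$, where $r=|x|$. Across the layer $\eta$ runs over $[0,1]$, and

$$s(\eta)=\varepsilon\eta-\varepsilon^2\eta(1-\eta)+O(\varepsilon^3).$$

The radial factor of the eigenfunction solves $-f_{ss}+\tau^2f=\lambda f\,d\eta/ds$ in the layer and $-f_{ss}+\tau^2f=0$ beyond it. It decays at infinity and satisfies $f_s(0)=0$. The Green function is

$$\mathcal G(s,s')=\frac{e^{-\tau|s-s'|}+e^{-\tau(s+s')}}{2\tau}=\frac1\tau-\max\{s,s'\}+\frac\tau2(s^2+s'^2)+O_j(\varepsilon^3),$$

where the expansion holds in the layer.

Thus $1/\lambda_j$ is the top eigenvalue of the kernel $\mathcal G(s(\eta),s(\eta'))$ on $L^2(0,1)$. Similarly, $1/\ell_j$ is the top eigenvalue of $\mathcal G(\varepsilon\eta,\varepsilon\eta')$.

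Both kernels are $1/k+O_j(\varepsilon)$, so their normalized top eigenfunctions are $1+O_j(\varepsilon)$. The kernels differ by $\varepsilon^2\xi(1-\xi)+O_j(\varepsilon^3)$, where $\xi=\max\{\eta,\eta'\}$. Therefore

$$\frac1{\lambda_j}-\frac1{\ell_j}=\varepsilon^2\int_0^1\xi(1-\xi)\,2\xi\,d\xi+O_j(\varepsilon^3)=\frac{\varepsilon^2}6+O_j(\varepsilon^3),$$

which gives (3). ∎

## 6. Proof of Theorem C

Now $\Omega$ is only Lipschitz, so normal coordinates are unavailable. We use two elementary facts:

$$\frac1\varepsilon\int_{\omega_\varepsilon}|g|\le C\|g\|_{W^{1,1}(\Omega)},\qquad\qquad\frac1\varepsilon\int_{\omega_\varepsilon}g\to\int_\Sigma g\quad\text{for } g\in C(\overline\Omega). \tag{16}$$

To see them, write $\Omega$ locally as $\{x_d>\kappa(x')\}$. The ratio $\delta(x',\kappa(x')+s)/s$ lies between two positive constants, which gives the first fact. As $s\downarrow0$, it tends to $(1+|\nabla\kappa(x')|^2)^{-1/2}$ wherever $\kappa$ is differentiable. Dominated convergence gives the second.

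Put $\phi=(1-\delta/\varepsilon)_+$ and $\Gamma=-\frac\varepsilon2\phi^2$, so that $\nabla\Gamma=\phi\nabla\delta$. For $g\in W^{1,1}(\Omega)$ define

$$T(g)=\int_\Sigma g-\frac1\varepsilon\int_{\omega_\varepsilon}g+\int_\Omega\nabla\Gamma\cdot\nabla g .$$

Let $\chi_s=\min\{1,(\delta/s-1)_+\}$. For Lipschitz $g$, the identity $|\nabla\delta|=1$ and (16) give

$$-\int\chi_s\phi g\,d(\Delta\delta)=\int_\Omega\nabla\delta\cdot\nabla(\chi_s\phi g)\longrightarrow T(g)\qquad(s\downarrow0). \tag{17}$$

So, whenever $\mathcal H_\varepsilon$ is a finite measure,

$$T(g)=\frac\varepsilon2\int g\,d\mathcal H_\varepsilon . \tag{18}$$

### Part 1: the expansion

**Step 1: estimates for $T$.** We have

$$|T(g)|\le C\|g\|_{W^{1,1}},\qquad|T(g)|\le C\varepsilon\|g\|_{L^\infty}. \tag{19}$$

The first bound follows from (16). The second follows from (18) for Lipschitz $g$, and then for all bounded $g\in W^{1,1}$ by approximation and truncation. By uniform approximation, (18) now extends to $W^{1,1}\cap C(\overline\Omega)$.

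We claim that, uniformly over $\|\psi\|_{H^1}\le1$,

$$T(\psi)=o(\varepsilon^{1/2}),\qquad T(\psi^2)=o(1). \tag{20}$$

Fix $p>2$ with $H^1(\Omega)\subset L^p(\Omega)$. Let $\psi_L$ be $\psi$ truncated at the levels $\pm L$, and let $U=\{|\psi|>L\}$. Then

$$\|\psi-\psi_L\|_{W^{1,1}}\le C|U|^{1/2}\le CL^{-p/2},\qquad\|\psi^2-\psi_L^2\|_{W^{1,1}}\le C\|\psi\|_{L^2(U)}\le CL^{1-p/2}.$$

By (19),

$$|T(\psi)|\le C(\varepsilon L+L^{-p/2}),\qquad |T(\psi^2)|\le C(\varepsilon L^2+L^{1-p/2}).$$

Taking $L=\varepsilon^{-\alpha}$ with $1/p<\alpha<1/2$ proves (20).

By (16), $\|\psi\|_{L^2(\omega_\varepsilon)}\le C\varepsilon^{1/2}\|\psi\|_{H^1}$. Together with (20), this gives

$$M(\psi)=\|\psi\|^2+o(1)\|\psi\|_{H^1}^2$$

uniformly in $\psi$. Hence $\lambda_j\to\sigma_j$ for every $j$. Moreover, the inner product $\langle\cdot,\cdot\rangle_*=E+M$ is uniformly equivalent to that of $H^1(\Omega)$.

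**Step 2: approximate eigenfunctions.** Let $u,v$ lie in the unit ball of the Steklov eigenspace of $\sigma$. They belong to $C(\overline\Omega)$, because weak solutions of Robin problems with bounded coefficients and data on a Lipschitz domain are Hölder continuous up to the boundary [Ni].

Testing the equation for $u$ with $u\psi^2$, for smooth $\psi$, gives

$$\int_\Omega\psi^2|\nabla u|^2=\sigma\int_\Sigma u^2\psi^2-2\int_\Omega u\psi\,\nabla u\cdot\nabla\psi .$$

By Young's inequality and density,

$$\|u\psi\|_{H^1}\le C\|\psi\|_{H^1}\qquad\text{for all }\psi\in H^1(\Omega). \tag{21}$$

Put $\tilde u=(1+\sigma\Gamma)u$. This is the boundary-layer profile of [DP], used here as a multiplier so that no coordinates are needed. We have $\|\tilde u-u\|_{L^\infty}=O(\varepsilon)$ and $\|\tilde u-u\|_{H^1}=O(\varepsilon^{1/2})$.

The product rule gives

$$E(\Gamma u,\psi)=\int_\Omega\nabla\Gamma\cdot\nabla(u\psi)-E(u,\Gamma\psi)+2\int_\Omega\Gamma\,\nabla u\cdot\nabla\psi .$$

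The equation for $u$ gives $E(u,\psi)=\sigma\int_\Sigma u\psi$ and $E(u,\Gamma\psi)=-\frac{\varepsilon\sigma}2\int_\Sigma u\psi$. Therefore

$$(E-\sigma M)(\tilde u,\psi)=\sigma\Big[T(u\psi)+\frac{\varepsilon\sigma}2\int_\Sigma u\psi+2\int_\Omega\Gamma\,\nabla u\cdot\nabla\psi-b\varepsilon\int_\Omega u\psi-\sigma M(\Gamma u,\psi)\Big].$$

The last four terms in the bracket are $O(\varepsilon)\|\psi\|_{H^1}$. By (20) and (21),

$$|(E-\sigma M)(\tilde u,\psi)|\le o(\varepsilon^{1/2})\,\|\psi\|_{H^1}. \tag{22}$$

Now take $\psi=\tilde v$. Three terms need comment.

- By (18), $T(u\tilde v)=\frac\varepsilon2\int uv\,d\mathcal H+o(\varepsilon)$.
- The third term is at most $C\varepsilon\|\nabla u\|_{L^2(\omega_\varepsilon)}=o(\varepsilon)$ in absolute value.
- By (16) and the layer-cake formula, $\varepsilon^{-1}\int_\Omega\phi^2uv\to\frac13\int_\Sigma uv$. So $M(\Gamma u,\tilde v)=-\frac\varepsilon6\int_\Sigma uv+o(\varepsilon)$.

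Since $\frac12+\frac16=\frac23$, we obtain

$$(E-\sigma M)(\tilde u,\tilde v)=\varepsilon\,\Theta(u,v)+o(\varepsilon). \tag{23}$$

**Step 3: the eigenvalues.** Let $Z$ be the self-adjoint operator representing $E-\sigma M$ in the inner product $\langle\cdot,\cdot\rangle_*$. Its spectrum consists of the numbers $(\lambda_j-\sigma)/(1+\lambda_j)$ and the point $1$. Exactly $m$ of these numbers tend to zero, and the rest of the spectrum stays away from zero. Let $\Pi$ be the spectral projection for these $m$ eigenvalues.

By (22), $\|Z\tilde u\|_*=o(\varepsilon^{1/2})$. Hence $\|(I-\Pi)\tilde u\|_*=o(\varepsilon^{1/2})$. With (23), this gives

$$\langle Z\Pi\tilde u,\Pi\tilde v\rangle_*=\varepsilon\,\Theta(u,v)+o(\varepsilon),\qquad\langle\Pi\tilde u,\Pi\tilde v\rangle_*=(1+\sigma)\int_\Sigma uv+o(1).$$

So $u\mapsto\Pi\tilde u$ is an isomorphism from the Steklov eigenspace onto the range of $\Pi$. By finite-dimensional min–max,

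$$\frac{\lambda_{j_0+i-1}-\sigma}{1+\lambda_{j_0+i-1}}=\frac{\varepsilon\gamma_i}{1+\sigma}+o(\varepsilon).$$

This proves (1). All the estimates were uniform in $b\in[0,b_0]$.

### Part 2: convex domains

Here $\delta$ is concave, so $\mathcal H_\varepsilon\ge0$. Taking $g=1$ in (17) and using monotone convergence shows that $\mathcal H_\varepsilon$ is finite. Thus (18) holds for Lipschitz $g$.

It suffices to show that $\varepsilon^{-1}T(g)$ has a finite limit for every $g(x)=e^{\xi\cdot x}$, $\xi\in\mathbb R^d$. Indeed, the case $\xi=0$ bounds the total masses, and the exponentials span a dense subspace of $C(\overline\Omega)$ by Stone–Weierstrass.

For $t\ge0$ less than the inradius, put

$$Q_t=\{x\in\overline\Omega:\delta(x)\ge t\},\qquad Q_{t,s}=Q_t\cap\{\xi\cdot x\ge s\},\qquad I(t)=\int_{\partial Q_t}g .$$

By concavity of $\delta$, a Minkowski convex combination of two sets $Q_{t,s}$ is contained in the set with the correspondingly combined parameters.

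On convex bodies, the surface area $\operatorname{Per}$ is monotone under inclusion, and $\operatorname{Per}^{1/(d-1)}$ is concave under Minkowski combinations [Sch, Theorem 7.4.5]. Set $\operatorname{Per}=0$ for sets with empty interior. Then $e^s\operatorname{Per}(Q_{t,s})$ is log-concave in $(t,s)$.

Marginals of log-concave functions are log-concave [Pr]. Therefore

$$\Psi(t):=\int_{\mathbb R}e^s\operatorname{Per}(Q_{t,s})\,ds=I(t)+|\xi|\int_{Q_t}g$$

is log-concave. The second equality follows from Fubini's theorem for the part of $\partial Q_{t,s}$ in $\partial Q_t$, and from the coarea formula for the flat part.

The function $\Psi$ is also positive and nonincreasing. So the quotient $t^{-1}(\log\Psi(t)-\log\Psi(0))$ is nonpositive and increases as $t\downarrow0$. Hence $\Psi$ has a finite right derivative at $0$. By (16), so does $\int_{Q_t}g$. Thus $I'(0^+)$ exists and is finite.

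The coarea formula and Green's formula now give

$$\frac1\varepsilon\int_{\omega_\varepsilon}g=I(0)+\frac\varepsilon2I'(0^+)+o(\varepsilon),\qquad\int_\Omega\nabla\Gamma\cdot\nabla g=-\frac\varepsilon2\int_\Sigma\partial_\nu g+O(\varepsilon^2).$$

Hence $2\varepsilon^{-1}T(g)\to-I'(0^+)-\int_\Sigma\partial_\nu g$, as required.

### Part 3: polygons

For small $t$, the measure $\mathbf 1_{\omega_t}\Delta\delta$ is supported within distance $O(t)$ of the vertices.

If $\theta<\pi$, then near the vertex $\delta$ is the minimum of two affine functions. So $-\Delta\delta$ is $2\cos(\theta/2)$ times length measure on the bisector. The part of the bisector in $\omega_t$ has length $t/\sin(\theta/2)$, and so carries mass $2t\cot(\theta/2)$.

If $\theta>\pi$, then $\delta$ is $C^1$ in $\Omega$ near the vertex. It equals the distance $r$ to the vertex in a sector of opening $\theta-\pi$, and it is affine on either side of that sector. In the sector $\Delta\delta=1/r$. So $-\Delta\delta$ has mass $t(\pi-\theta)$ in $\omega_t$ near the vertex.

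In both cases the measure has a fixed sign near the vertex. Since

$$\mathcal H_\varepsilon=\frac2{\varepsilon^2}\int_0^\varepsilon\big(-\mathbf 1_{\omega_t}\Delta\delta\big)\,dt,$$

the total variations are bounded and $\mathcal H_\varepsilon$ converges to the stated measure. ∎
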